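# Exact Modulational Stability of Nonlinear Supermodes in Asymmetric non-Hermitian Couplers: Stable Continuous Waves with Self-Focusing Nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a necessary and sufficient condition for the modulational stability of the nonlinear supermodes of a coupler with unbalanced gain and loss. It gives in closed form the stability domain previously found numerically for self-defocusing waveguides. Two self-focusing waveguides can also be tuned to carry a stable supermode, and this is possible exactly when the lossy one has the larger Kerr coefficient. With identical self-focusing coefficients, three waveguides are necessary and sufficient. We prove that these supermodes attract small periodic and localized perturbations under the full nonlinear equations.

## I. Introduction

Modulational Instability (MI) limits the propagation of continuous waves (CW) in fluids, plasmas and optical media [1]. In the scalar Nonlinear Schrödinger equation its occurrence is decided by one sign: a CW breaks up in a self-focusing medium and is neutrally stable in a self-defocusing one. Coupling between waves opens further channels of instability [2].

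Gain and loss allow perturbations to be damped while the carrier is sustained. Coupling an active waveguide to a lossy one is a known way to stabilize pulses [3], and such pairs are basic elements of non-Hermitian photonics [4]. The MI of the parity-time ($\mathcal{PT}$) symmetric coupler has been obtained analytically [5]; there the balance of gain and loss permits only neutral stability. MI has also been studied for constant-intensity waves in special complex potentials [6].

Kominis, Bountis and Flach showed that an unbalanced coupler has constant-intensity Nonlinear Supermodes (NS) [7], and they studied the MI of these states in Ref. [8], which is our starting point. By computing eigenvalues they found stable NS for self-defocusing nonlinearity and only unstable NS for self-focusing nonlinearity. Their simulations showed perturbations of a stable NS dying out. A later extension to saturable gain treats homogeneous perturbations [9]. Related MI studies concern conservative asymmetric couplers [10] and driven coupled resonators, where the analytical growth rates rely on a decoupling of the supermodes [11]. Midya and Konotop showed that the effective Kerr coefficient of a mode in a waveguide with absorbing boundaries can have the sign opposite to that of the material [12]. Such a reversal is one ingredient of our self-focusing results. Stability requires in addition the control of every supermode at every sideband frequency.

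In this work we solve the stability problem of Ref. [8] exactly, allowing also for unequal Kerr coefficients. We determine when self-focusing waveguides can carry a stable CW, obtain the self-defocusing stability domain in closed form, and prove nonlinear asymptotic stability. No numerical computation is used.

## II. Coupled Mode Equations

The field envelopes obey

$$
i\partial_z u_j+\partial_t^2u_j+(\beta_j+i\alpha_j)u_j+\left(\gamma_j|u_j|^2+\chi|u_{3-j}|^2\right)u_j+\frac{\kappa}{2}u_{3-j}=0,\qquad j=1,2. \tag{1}
$$

Here $\kappa>0$, waveguide 1 is lossy ($\alpha_1>0$), and waveguide 2 has gain ($\alpha_2<0$). The model of Ref. [8] is the case $\gamma_1=\gamma_2=\gamma$, $\chi=\gamma\sigma$, where $\sigma$ measures cross-phase modulation (XPM). We write

$$
\alpha=-\alpha_2/\alpha_1,\qquad \Gamma=\alpha_1+\alpha_2=\alpha_1(1-\alpha),\qquad \theta=\frac{\alpha}{(1+\alpha)^2}.
$$

As in Ref. [8], we assume $\alpha\ne1$ and $0<\alpha<(\kappa/2\alpha_1)^2$.

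A NS is a solution $u_j=A_je^{ibz}$ with constant nonzero $A_j$. Let $I_j=|A_j|^2$, $k_j=\kappa A_{3-j}/2A_j$ and $\phi=\arg(A_1/A_2)$. The imaginary parts of Eq. (1) give $\operatorname{Im}k_j=-\alpha_j$. Hence $I_1=\alpha I_2$, $k_2=\alpha k_1^*$ and $k_1+k_2=a-i\Gamma$, where

$$
a=\frac{\kappa(1+\alpha)}{2\sqrt\alpha}\cos\phi=\pm(1+\alpha)\sqrt{\frac{\kappa^2}{4\alpha}-\alpha_1^2}. \tag{2}
$$

The two signs label the two NS. The real parts give

$$
\beta_2-\beta_1=\frac{1-\alpha}{1+\alpha}\left(a+\frac{D_+}{2}\right),\qquad
D_\pm=2(1+\alpha)I_2\left[\frac{\gamma_1\alpha-\gamma_2}{1-\alpha}\pm\chi\right]. \tag{3}
$$

Conversely, any values $0<\alpha<1$, $\Gamma>0$, $a\neq0$, $I_2>0$ are realized by choosing $\alpha_{1,2}$, $\kappa$ and $\beta_2-\beta_1$ from these relations.

The substitution $u_j=A_je^{ibz}U_j$ turns Eq. (1) into

$$
U_z=iU_{tt}+f(U),\qquad f_j(U)=-i(KU)_j+\frac i2U_j\sum_l n_{jl}\left(|U_l|^2-1\right), \tag{4}
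$$

$$
K=\begin{pmatrix}k_1&-k_1\\-k_2&k_2\end{pmatrix},\qquad n=2\begin{pmatrix}\gamma_1I_1&\chi I_2\\ \chi I_1&\gamma_2I_2\end{pmatrix}.
$$

The NS is now $\mathbf 1=(1,1)$. For $U=\mathbf 1+V$, perturbations of frequency $\omega$ evolve under

$$
L(x)V=-i(x+K)V+i\,n\operatorname{Re}V,\qquad x=\omega^2, \tag{5}
$$

which we regard as a real matrix acting on $(\operatorname{Re}V,\operatorname{Im}V)$. (In the notation of Ref. [8], this linearization has $M=\gamma\sigma A_1A_2^*+\kappa/2$; the factor $\sigma$ is missing in the arXiv text.)

The growth rate $g(\omega)$ is the largest real part of an eigenvalue $s$ of $L(\omega^2)$. Phase invariance gives $L(0)\,i\mathbf 1=0$, so $g(0)\geq0$. We call a NS

- *unstable* if $g(\omega)>0$ for some $\omega$;
- *stable* if $g(\omega)<0$ for all $\omega\ne0$;
- *strictly stable* if $g(\omega)\le-c\min(\omega^2,1)$ for some $c>0$, and the only eigenvalue of $L(0)$ on the imaginary axis is a simple zero.

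In the variables $(V,V^*)$,

$$
L(x)=\begin{pmatrix}-ix+L_\infty& in/2\\-in/2& ix+L_\infty^*\end{pmatrix},\qquad L_\infty=-i(K-n/2), \tag{6}
$$

where the star denotes entrywise conjugation. For large $x$, conjugation by $1+\frac1{4x}\begin{pmatrix}0&n\\ n&0\end{pmatrix}$ removes the off-diagonal blocks with an error $O(1/x)$. Thus $g(\infty)$ is the largest real part of an eigenvalue of $L_\infty$.

To compute $P(s)=\det(s-L)$, define

$$
h=2I_2\frac{\gamma_1\alpha^2-\gamma_2}{1-\alpha},\qquad
\tau=2\alpha I_2\frac{\gamma_1-\gamma_2}{1-\alpha},\qquad
r=2I_2\frac{\gamma_1\alpha^2+2\chi\alpha+\gamma_2}{1+\alpha},
$$

$$
\rho=a(r+h)=2\theta aD_+,\qquad E=\det n+h\tau=\theta D_+D_-, \tag{7}
$$

and put $y=x+a$, $s'=s+\Gamma$. Note that $\operatorname{tr}n=\tau-h$.

Take $s$ real and let $Q=x-is+K$. Equation (6) gives $P=|\det Q|^2\det[1-\operatorname{Re}(Q^{-1})\,n]$. Since $\operatorname{Re}(Q^{-1})=Q^{-1}(\operatorname{Re}Q)(Q^*)^{-1}$,

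$$
P=|\det Q|^2-\operatorname{Re}\left[(\det Q)^*\operatorname{tr}(n\operatorname{adj}Q)\right]+\det n\,\det\operatorname{Re}Q .
$$

The three ingredients are

$$
\det Q=(x-is)(y-is'),\qquad \det\operatorname{Re}Q=xy,\qquad \operatorname{tr}(n\operatorname{adj}Q)=(x-is)(\tau-h)+ar+i\Gamma h .
$$

Therefore

$$
P=(s^2+x^2)\left[s'^2+y(y-\tau+h)\right]+ar(ss'-xy)+\Gamma h(xs'+ys)+xy\det n .
$$

With the identity $\Gamma(xs'+ys)=xs'^2-ys^2+ass'$, this becomes

$$
P=(s^2+X)(s^2+2\Gamma s+Z)+\rho s(s+\Gamma)+(E-\rho)xy, \tag{8}
$$

where $X=x(x+h)$ and $Z=\Gamma^2+y(y-\tau)$. Both sides are polynomials in $s$, so Eq. (8) holds for complex $s$ too.

## III. Results and Discussion

Equation (8) reduces the MI problem to the signs of one cubic and one quadratic polynomial in $x$:

$$
C(x)=(x+h)Z+(E-\rho)y,\qquad H(x)=\frac\rho2\left(X+Z+\frac\rho2\right)-(E-\rho)xy. \tag{9}
$$

The coefficient of $x^2$ in $H$ is $2\rho-E$.

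**Result 1 (criterion).** *A NS is stable if and only if $\Gamma>0$ and $C(x),H(x)>0$ for all $x>0$. It is strictly stable if and only if, in addition, $C(0)>0$, $H(0)>0$ and $2\rho>E$.*

*Proof.* Expanding Eq. (8) gives

$$
P=s^4+2\Gamma s^3+(X+Z+\rho)s^2+\Gamma(2X+\rho)s+xC. \tag{10}
$$

A real quartic $s^4+c_1s^3+c_2s^2+c_3s+c_4$ has all its roots in $\operatorname{Re}s<0$ exactly when $c_1$, $c_3$, $c_4$ and $c_1c_2c_3-c_3^2-c_1^2c_4$ are positive (the Liénard–Chipart form of the Routh–Hurwitz test [13]). Here the last expression equals

$$
4\Gamma^2\left[(X+\rho/2)(Z+\rho/2)-xC\right]=4\Gamma^2H .
$$

This proves necessity. Conversely, if $C,H>0$ for $x>0$, the same identity shows that $X+\rho/2$ never vanishes there. It is positive for large $x$, so $c_3>0$ throughout. This proves the first statement, and shows that stability implies $\rho\ge0$ and $2\rho\ge E$.

Now let the NS be stable. At $x=0$ we have $P=s[s^3+2\Gamma s^2+(Z+\rho)s+\Gamma\rho]$. The cubic factor has all its roots in $\operatorname{Re}s<0$ exactly when $\rho>0$ and $Z+\rho/2>0$, that is, when $H(0)>0$. The remaining root then continues as

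$$
s_0(x)=-dx+O(x^2),\qquad d=\frac{C(0)}{\Gamma\rho}, \tag{11}
$$

so the required bound near $x=0$ is equivalent to $C(0)>0$.

Finally, $g(\infty)=0$ exactly when $K-n/2$ has a real eigenvalue $\mu$. Its characteristic polynomial is

$$
\mu^2-\left(a-i\Gamma-\tfrac12\operatorname{tr}n\right)\mu-\tfrac12(ar+i\Gamma h)+\tfrac14\det n .
$$

The imaginary part vanishes only at $\mu=h/2$, where the real part equals $(E-2\rho)/4$. Hence $g(\infty)<0$ exactly when $2\rho>E$. ∎

We first consider self-focusing waveguides. The factor $s^2+x(x+h)$ in Eq. (8) has the form of the dispersion relation of a scalar CW, which is of defocusing type when $h>0$. The two Kerr coefficients enter $h$ with opposite signs, and this suggests the following sharp alternative.

**Result 2 (two self-focusing waveguides).** *Let $\gamma_1,\gamma_2>0$ and $\chi\ge0$.*

*(a) If $\gamma_1\le\gamma_2$, every NS is unstable.*

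*(b) If $\gamma_1>\gamma_2$, there is a nonempty open set of linear parameters $(\alpha_1,\alpha_2,\beta_2-\beta_1,\kappa)$ with a strictly stable NS. The intensity $I_2$ can be prescribed arbitrarily.*

*Proof.* (a) If $\Gamma<0$, the roots of Eq. (10) have a positive sum and the NS is unstable. Let $\Gamma>0$, so that $\alpha<1$, $h<0$ and $r>0$. Suppose that no root has a positive real part for any $x$. Then all coefficients in Eq. (10) are nonnegative, so $\rho\ge0$ and $C\ge0$ on $x\geq0$. Since

$$
C(0)=h\Gamma^2-a^2r+a\det n,
$$

we must have $a\det n>a^2r$, where $\det n=4\alpha I_2^2(\gamma_1\gamma_2-\chi^2)$.

If $a>0$, then $\det n>0$ and so $\chi<\gamma_2$. This gives $\gamma_1\alpha-\gamma_2+\chi(1-\alpha)\le(\chi-\gamma_2)(1-\alpha)<0$. Hence $D_+<0$ and $\rho<0$, a contradiction.

If $a<0$, then $\rho\geq 0$ gives $D_+\le0$. Thus $\chi(1-\alpha)\le\gamma_2-\gamma_1\alpha\le\gamma_2-\gamma_1\alpha^2$, which means $|h|\ge2\chi I_2$. Next, $C(-a)=(h-a)\Gamma^2\ge0$ gives $|a|\ge|h|$. Also $r\ge2\alpha\chi I_2$. Together these imply $-\det n>|a|r\ge4\alpha\chi^2I_2^2$, which contradicts $\gamma_1\gamma_2>0$.

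(b) Choose $\alpha<1$ so close to 1 that $\gamma_1\alpha^2>\gamma_2$ and $\gamma_1\alpha-\gamma_2>\chi(1-\alpha)$. Then $h,\tau,D_\pm>0$ for any $I_2>0$. Take $a=D_-/2$ and $\Gamma>\tau/2$. These choices give $\rho=E>0$ and $Z\ge\Gamma^2-\tau^2/4>0$. Therefore

$$
C=(x+h)Z>0,\qquad H=\frac\rho2\left(X+Z+\frac\rho2\right)>0\qquad(x\ge0),
$$

and Result 1 gives strict stability. Both polynomials have positive leading coefficients, so these inequalities survive small changes of their coefficients. By Eqs. (2) and (3), $a$ and $I_2$ depend continuously on the linear parameters. The set is therefore open. ∎

Part (a) proves the self-focusing instability observed in Ref. [8] for all $\sigma\ge0$. Part (b) shows that equal Kerr coefficients are exactly the borderline case: any excess in the lossy waveguide makes stability attainable.

As an example, take $\gamma_1=2$, $\gamma_2=1$, $\chi=0$, $\alpha_1=12$, $\alpha_2=-9$, $\beta_2-\beta_1=1$ and $\kappa^2=444$. The NS with $a>0$ has $I_1=3/4$ and $I_2=1$, and

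$$
C=(x+1)\left(x+\tfrac12\right)^2,\qquad H=6\left[x(x+1)+\left(x+\tfrac12\right)^2+6\right].
$$

It is strictly stable although both waveguides are self-focusing.

The Kerr asymmetry can be traded for one more waveguide. Consider a chain of $N$ waveguides with a common coefficient $\gamma>0$ and no XPM. The coupling term in Eq. (1) becomes $\sum_lc_{jl}u_l$, with $c_{jl}=c_{lj}>0$ for neighbours and zero otherwise, and each $\alpha_j$ may have either sign. Equations (4)–(6) remain valid with

$$
(KU)_j=\sum_lc_{jl}\frac{A_l}{A_j}(U_j-U_l),\qquad n=2\gamma\operatorname{diag}(|A_j|^2).
$$

**Result 3 (identical self-focusing coefficients).** *For every $\gamma>0$ and $N\ge3$ there is such a chain with a strictly stable NS.*

*Proof.* Let $A_j=\sqrt\varepsilon B_j$ with $B_j\neq0$. This is a NS with $b=0$ if we set $\beta_j+i\alpha_j=-\gamma|A_j|^2-\sum_lc_{jl}B_l/B_j$. The matrix $K$ is independent of $\varepsilon$, and it has right null vector $\mathbf 1$ and left null vector $(B_j^2)$. Define

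$$
G=\frac{\sum_j|B_j|^2B_j^2}{\sum_jB_j^2}.
$$

We first arrange that $\operatorname{Re}G<0<\operatorname{Im}G$, and that all eigenvalues of $-iK$ except a simple zero have negative real parts. For $N=3$ take

$$
B=\left(\sqrt2,\ i\sqrt3\,e^{-i\vartheta/2},\ -\sqrt2\right),\qquad c_{12}=\sqrt6,\qquad c_{23}=2\sqrt6 .
$$

At $\vartheta=0$,

$$
-iK=\begin{pmatrix}3&-3&0\\2&2&-4\\0&6&-6\end{pmatrix},\qquad \det(s+iK)=s(s^2+s+6).
$$

Moreover $G=3-4/(4-3e^{-i\vartheta})=-1+12i\vartheta+O(\vartheta^2)$, so any small $\vartheta>0$ will do. To pass from $N$ to $N+1$, set $B_{N+1}=i\eta B_N$ and $c_{N,N+1}=\eta$. As $\eta\to0$, $G$ tends to its previous value and $-iK$ becomes block triangular with one additional eigenvalue $-1$. A small $\eta>0$ thus preserves the required properties.

Now split $\mathbb C^N=\mathbb C\mathbf 1\oplus W$, with $W=\{V:\sum_jB_j^2V_j=0\}$, and let $L_{jl}$ be the corresponding blocks of $L(x)$. At $\varepsilon=0$ they are $L_{11}=-ix$, $L_{22}=-i(x+K)|_W$ and $L_{12}=L_{21}=0$. The $O(\varepsilon)$ corrections do not depend on $x$. The graph of a real-linear map $\Phi:\mathbb C\to W$ is invariant when

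$$
L_{22}\Phi-\Phi L_{11}=\Phi L_{12}\Phi-L_{21}.
$$

At $\varepsilon=0$ the operator on the left has the inverse $Y\mapsto-\int_0^\infty e^{L_{22}z}Ye^{-L_{11}z}dz$. Since $x$ enters only through the phases $e^{\mp ixz}$, this inverse and its $x$-derivative are bounded uniformly in $x$. The contraction principle gives a solution with $\Phi,\partial_x\Phi=O(\varepsilon)$ for all $x\ge0$.

The spectrum of $L$ is then the union of those of $L_{22}-\Phi L_{12}$ and $L_{11}+L_{12}\Phi$. The first block is an $O(\varepsilon)$ perturbation of a generator with uniform exponential decay, so its spectrum stays in $\operatorname{Re}s\le-c$. In particular it is invertible, so the null vector $i\mathbf 1$ of $L(0)$ lies on the graph. Hence $\Phi(i)=0$ at $x=0$, and $\Phi(i)=O(\varepsilon\min(x,1))$ in general. In real coordinates the second block is therefore

$$
\begin{pmatrix}-2\gamma\varepsilon\operatorname{Im}G+O(\varepsilon^2)& x\,[1+O(\varepsilon^2)]\\[2pt] -x+2\gamma\varepsilon\operatorname{Re}G+O(\varepsilon^2)& O(\varepsilon^2\min(x,1))\end{pmatrix}.
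$$

For a fixed small $\varepsilon$, its trace lies in a compact negative interval. Its determinant is

$$
x\left\{x[1+O(\varepsilon^2)]+2\gamma\varepsilon|\operatorname{Re}G|+O(\varepsilon^2)\right\}\geq c'x,\qquad c'>0 .
$$

This gives strict stability. ∎

We now turn to the self-defocusing coupler of Ref. [8], with $\gamma_1=\gamma_2=\gamma<0$ and $\chi=\gamma\sigma$. In this case

$$
\tau=0,\qquad h=2|\gamma|(I_1+I_2)>0,\qquad \rho=2\theta(1-\sigma)ah,\qquad E=\theta(1-\sigma^2)h^2 .
$$

**Result 4 (self-defocusing waveguides).** *(a) For $0\le\sigma<1$, a NS is stable if and only if*

$$
\alpha<1\qquad\text{and}\qquad (1+\sigma)\,|\gamma|\,|A_1A_2|\le\kappa\cos\phi. \tag{12}
$$

*Equivalently, only the NS with $\cos\phi>0$ can be stable, and it exists and is stable exactly when $\alpha<1$ and*

$$
\delta<\beta_2-\beta_1\le\frac{3-\sigma}{1+\sigma}\,\delta,\qquad \delta=(1-\alpha)\sqrt{\frac{\kappa^2}{4\alpha}-\alpha_1^2}. \tag{13}
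$$

*It is strictly stable except at the upper endpoint.*

*(b) For $\sigma>1$, a NS is stable if and only if $\alpha<1$, $a<0$ and*

$$
\Gamma^2>\max_{y\ge0}\left[\frac{(\rho-E)y}{y+|a|+h}-y^2\right],\qquad
\Gamma^2>\frac{|a|\,(4|a|+\sigma h)^2}{4\,[4|a|+(1+\sigma)h]}-a^2-\frac\rho2 . \tag{14}
$$

*It is then strictly stable.*

*Proof.* Since $\tau=0$, Eq. (9) can be written as

$$
H=(2\rho-E)xy+\frac\rho2\left(hx+\Gamma^2+a^2+\frac\rho2\right),\qquad
C=(x+h)\Gamma^2+y\left[(x+h)y+E-\rho\right],
$$

with $2\rho-E=\theta(1-\sigma)h\,[4a-(1+\sigma)h]$.

(a) Stability requires $\Gamma>0$ and $4a\ge(1+\sigma)h$, and by Eq. (2) these are conditions (12). When they hold, $a,\rho,E>0$, so $H>0$ on $x\ge0$. Also $(x+h)y\ge ha>\rho$ because $\theta\le1/4$, so $C>0$ on $x\geq0$. Result 1 now applies, and stability is strict exactly when $4a>(1+\sigma)h$. Inserting $D_+=(1-\sigma)h$ and $0<h\le4a/(1+\sigma)$ in Eq. (3) gives Eq. (13).

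(b) The condition $\rho\ge0$ forces $a<0$, and then $\rho>0>E$. Thus $C>0$ wherever $y\le0$. For $y>0$, dividing $C$ by $x+h=y+|a|+h$ gives the first inequality in (14). Furthermore,

$$
\frac{H}{\theta(\sigma-1)h}=[4|a|+(1+\sigma)h]\,x^2-|a|(4|a|+\sigma h)\,x+|a|\left(\Gamma^2+a^2+\frac\rho2\right).
$$

The vertex lies at positive $x$, so $H>0$ on $x>0$ exactly when the discriminant is negative. This is the second inequality. The extra conditions for strict stability are then automatic. ∎

For the values $\kappa=\alpha_1=\beta_1=1$, $\alpha=0.2$ used in Ref. [8], Eq. (13) gives $1.4<\beta_2\le2.2$ at $\sigma=0$ and $1.4<\beta_2\le5/3$ at $\sigma=0.5$. The stable case simulated there, $\beta_2=1.8$, is the midpoint of the first interval. The formula also accounts for both reported trends: the window widens as $\alpha$ decreases and narrows as $\sigma$ increases. It closes at $\sigma=1$. For $\sigma>1$ the *other* NS is stable whenever the net loss is large enough at fixed $\alpha$, $a$ and $h$.

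It remains to pass from spectra to the nonlinear evolution. The neutral phase mode prevents uniform exponential decay on the line, and Eq. (1) has no diffusion term. We follow the strategy of separating the phase and using time-weighted norms, applied by Gallay and Scheel to parabolic systems [14], with estimates that need no smoothing.

Let $\ell$ be the real-linear functional with $\ell L(0)=0$ and $\ell(i\mathbf 1)=1$. Let $-d<0$ be the slope at $x=0$ of the eigenvalue through zero, given for two waveguides by Eq. (11). We write $\langle z\rangle=1+z$, use $\|\cdot\|_p$ for the $L^p$ norm in $t$, and use $\lesssim$ for inequalities up to a constant independent of $z$ and of the perturbation.

**Result 5 (nonlinear stability).** *Let a NS of the coupler or of the chain be strictly stable, and write $u_j=A_je^{ibz}(1+V_j)$.*

*(a) Fix a period in $t$. If $V(0)$ is periodic and $\epsilon=\|V(0)\|_{H^2}$ is small enough, the solution exists for all $z\geq0$. There are a phase $\psi_\infty=O(\epsilon)$ and a rate $c>0$ such that $\|\mathbf 1+V(z)-e^{i\psi_\infty}\mathbf 1\|_{H^2}\lesssim\epsilon e^{-cz}$.*

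*(b) On the line, if $\epsilon=\|V(0)\|_1+\|V(0)\|_{H^2}$ is small enough, the solution exists for all $z\geq0$ and*

$$
\|V\|_\infty\lesssim\epsilon\langle z\rangle^{-1/2},\qquad \big\||u_j|-|A_j|\big\|_2\lesssim\epsilon\langle z\rangle^{-5/4}.
$$

*Moreover, uniformly in $t$,*

$$
V_j(z,t)=\frac{i\mathcal M}{\sqrt{4\pi dz}}\,e^{-t^2/4dz}+o(z^{-1/2}),\qquad \mathcal M=\int\ell V(0,t)\,dt+O(\epsilon^2). \tag{15}
$$

*In particular, the rate $z^{-1/2}$ is sharp.*

*Proof.* Write Eq. (4) as $V_z=\mathcal LV+F(V)$. Here $\mathcal L$ has symbol $L(\omega^2)$, and $F(V)=f(\mathbf 1+V)-L(0)V$ contains only quadratic and cubic terms. Since $H^2$ is an algebra, there is a local solution in $C(H^2)\cap C^1(L^2)$, which continues while its $H^2$ norm stays bounded.

*Linear bounds.* Let $\Pi=1-i\mathbf 1\,\ell$. Then

$$
\|e^{L(x)z}\|\lesssim e^{-c\min(x,1)z},\qquad \|e^{L(x)z}\Pi\|\lesssim xe^{-cxz}+e^{-cz}\quad(x\le1). \tag{16}
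$$

For small $x$ these hold because the critical eigenvalue is simple, with spectral projection $i\mathbf 1\,\ell+O(x)$. On compact intervals of $x>0$ they follow from continuity. For large $x$ the first bound follows from the conjugation after Eq. (6), since the eigenvalues of $L_\infty$ have negative real parts.

*Distance from the family of supermodes.* For small $|V|$ we can write uniquely $\mathbf 1+V=e^{i\psi}(\mathbf 1+w)$ with $\ell w=0$ and $|\psi|+|w|\lesssim|V|$. Since $f(e^{i\psi}U)=e^{i\psi}f(U)$, Eq. (4) becomes

$$
i\psi_z(\mathbf 1+w)+w_z=f(\mathbf 1+w)+ie^{-i\psi}V_{tt}.
$$

Applying $\ell$ gives $\psi_z=O(|w|^2+|V_{tt}|)$, and hence $w_z=L(0)w+O(|w|^2+|V_{tt}|)$. On $\ker\ell$ the matrix $e^{L(0)z}$ decays exponentially. While $\|V\|_\infty$ is small, Gronwall's inequality therefore yields

$$
\|w(z)\|_2\lesssim e^{-cz}\|V(0)\|_2+\int_0^ze^{-c(z-\zeta)}\|V_{tt}(\zeta)\|_2\,d\zeta. \tag{17}
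$$

We also have $\ell F=\ell[(e^{i\psi}-1)f(\mathbf 1+w)]+\ell f(\mathbf 1+w)$, and the last term is $O(|w|^2)$. Thus

$$
|\ell F(V)|\lesssim|V|\,|w|. \tag{18}
$$

*Periodic perturbations.* The function $V_t$ has zero mean, so by Eq. (16) its linear evolution decays exponentially. Also $\|\partial_tF\|_{H^1}\lesssim\|V\|_{H^2}\|V_t\|_{H^1}$. While $\|V\|_{H^2}$ stays below a small constant, Gronwall's inequality gives $\|V_t\|_{H^1}\lesssim\epsilon e^{-cz}$, with a smaller $c$. By Eq. (17), $\|w\|_2$ obeys a bound of the same form, and so does $\|V_z\|_2\lesssim\|V_{tt}\|_2+\|w\|_2$. Integrating in $z$ gives $\|V\|_{H^2}\lesssim\epsilon$, so the smallness assumption never fails. Hence $V$ converges exponentially to a constant with $w=0$, which proves (a).

*Localized perturbations.* Define

$$
R(z)=\sup_{\zeta\le z}\left[\langle\zeta\rangle^{1/4}\|V(\zeta)\|_2+\langle\zeta\rangle^{5/4}\|V_{tt}(\zeta)\|_2\right]
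$$

and suppose that $R$ is small. Interpolation and Eq. (17) give

$$
\|V\|_\infty\lesssim R\langle z\rangle^{-1/2},\quad \|V_t\|_2\lesssim R\langle z\rangle^{-3/4},\quad \|V_t\|_\infty\lesssim R\langle z\rangle^{-1},\quad \|w\|_2\lesssim R\langle z\rangle^{-5/4}.
$$

Using Eq. (18) and $|F_{tt}|\lesssim|V||V_{tt}|+|V_t|^2$, we obtain for $m=0,2$

$$
\|\ell F\|_1\lesssim R^2\langle z\rangle^{-3/2},\qquad \|\partial_t^mF\|_1\lesssim R^2\langle z\rangle^{-1/2-m/2},\qquad \|\partial_t^mF\|_2\lesssim R^2\langle z\rangle^{-3/4-m/2}. \tag{19}
$$

Insert $F=i\mathbf 1\,\ell F+\Pi F$ in Duhamel's formula for $|\omega|\le1$, and use the first bound in Eq. (16) for $|\omega|>1$. Plancherel's theorem gives

$$
\begin{aligned}
\|\partial_t^mV(z)\|_2\lesssim{}&\epsilon\langle z\rangle^{-1/4-m/2}+\int_0^z\Big[\langle z-\zeta\rangle^{-1/4-m/2}\|\ell F\|_1\\
&+\langle z-\zeta\rangle^{-5/4}\|\partial_t^mF\|_1+e^{-c(z-\zeta)}\|\partial_t^mF\|_2\Big]d\zeta .
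\end{aligned}
$$

Splitting the integral at $z/2$ and using Eq. (19) bounds it by a constant times $R^2\langle z\rangle^{-1/4-m/2}$. Thus $R\lesssim\epsilon+R^2$, and continuity gives $R\lesssim\epsilon$ for all $z$. This proves global existence and both decay bounds, because $\big||u_j|-|A_j|\big|\lesssim|w|$.

To find the profile, evaluate the Fourier transform of Duhamel's formula at $\omega=k/\sqrt z$. For fixed $k$ and $\zeta$, the propagator $e^{L(k^2/z)(z-\zeta)}$ tends to $e^{-dk^2}\,i\mathbf 1\,\ell$ as $z\to\infty$. By Eqs. (16) and (19), the contribution of $\Pi F$ is at most a constant times

$$
\int_0^z\left(k^2/z+e^{-c(z-\zeta)}\right)\langle\zeta\rangle^{-1/2}d\zeta\to0 .
$$

Dominated convergence in the remaining terms gives

$$
\hat V(z,k/\sqrt z)\to i\mathbf 1\,\mathcal Me^{-dk^2},\qquad \mathcal M=\int\ell V(0,t)\,dt+\int_0^\infty\!\!\int\ell F\,dt\,d\zeta .
$$

The bound on $R$ keeps these functions bounded in $L^2((1+k^4)dk)$ for $z\geq1$. They are therefore uniformly integrable with uniformly small tails, and they converge in $L^1(dk)$. Fourier inversion gives Eq. (15). ∎

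A localized disturbance thus ends as a spreading Gaussian modulation of the phase, common to all waveguides. For the case $\beta_2=1.8$ of Ref. [8] we have $\Gamma=0.8$, $\rho=0.2$ and $C(0)=1.2$, so its diffusion coefficient is $d=7.5$. Some restriction on the size of the perturbation is necessary: the tilted waves $A_je^{i[kt+(b-k^2)z]}$ are exact periodic solutions that never relax to the NS.

## IV. Conclusions

The modulational stability of the asymmetric non-Hermitian coupler is decided by one cubic and one quadratic polynomial. For self-defocusing waveguides with $0\le\sigma<1$, the criterion reduces to net loss and the single inequality in Eq. (12). Self-focusing does not by itself rule out a stable CW. Two waveguides can carry one exactly when the lossy waveguide has the larger Kerr coefficient, and three can do so with identical coefficients. Strictly stable supermodes attract small periodic perturbations exponentially and small localized perturbations diffusively. These results assume, as Ref. [8] does, equal dispersion in all waveguides and unsaturated, frequency-independent gain and loss. Relaxing these assumptions is the natural next step towards an experiment.
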